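\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}[1]{\widehat{#1}}

\title{Pathwise approximation at the optimal rate for the control of Piecewise Deterministic Markov Processes}
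\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the generators of a controlled process and of an approximating Markov chain differ by at most $\sum_{k\le n}\eps^k\|D^k\psi\|$ on smooth functions $\psi$. We prove that each system can then imitate the other along whole trajectories, in real time and under any strategy. The expected uniform distance is of order $\eps$, up to a logarithmic factor in one direction, and this order is optimal. The process needs only Lipschitz characteristics, in any dimension. Its jump laws may be singular, and the chain needs no regularity at all. For the infinite horizon impulse control of a piecewise deterministic Markov process, we deduce two-sided error bounds and a nearly optimal strategy from any consistent chain. For a given Lipschitz constant, the jump rate enters these bounds only through its logarithm.

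\medskip
\noindent\textbf{Keywords}: Impulse control, Piecewise deterministic Markov processes, Markov chain approximation, Strong approximation, Causal coupling.

\medskip
\noindent\textbf{MSC classification}: 93E20, 60J25, 60F17, 65C40.
\end{abstract}

\section{Introduction}

This paper determines, up to a logarithm, how accurately a Markov chain reproduces the controlled trajectories of the process that it approximates. The method is to run a virtual copy of one system alongside the other, while hiding from the copy the exact position of the real system.

\bigskip

A piecewise deterministic Markov process (PDMP), in the sense of Davis \cite{davis}, follows a flow and jumps at random times. In an impulse control problem, the controller may pay to restart it from a new point, as in the replacement of a worn component. To solve such a problem numerically, one replaces the process by a Markov chain on a grid. One then wants to know how far the computed value is from the true one, and how to use the computed strategy on a process that does not live on the grid. Both answers should remain useful when the process jumps many times.

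\bigskip

Costa and Davis \cite{CD} proved that a discretization converges. De Saporta and Dufour \cite{dSD} obtained a rate by quantization. Their bound holds for a fixed number $N$ of jumps and interventions, involves the square root of the quantization error, and grows geometrically with $N$. Nearly optimal strategies are built in \cite{dSDG} from exact dynamic programming operators. For diffusions, the quantization errors of $N$ steps are known to add up like $\sqrt N$ \cite{PS}. A high jump rate is treated in \cite{ABC} by a diffusion limit, under uniform ellipticity.

Another line of work assumes only that the chain is consistent on smooth functions, as in \cite{KD}. Following Krylov \cite{krylov}, it bounds the error on the value of a Markovian criterion: see \cite{BJ} for diffusions, \cite{JKC} for jumps and \cite{BMZ} for impulses. For a general scheme with consistency error $\eps^n\|D^n\psi\|$, the bounds of \cite{BJ} have order $\eps$ on one side and $\eps^{n/(3n-2)}$ on the other. They say nothing about trajectories.

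Trajectories are the subject of strong approximation theorems such as \cite{KMT,einmahl}. Their couplings may look into the future, so that they do not carry strategies from one system to the other. Control requires \emph{causal} couplings, see \cite{ABZ}. In dimension one, Skorokhod embedding gives the rate $N^{-1/4}$, up to logarithms, for stopping problems on $N$-step trees \cite{kifer,BDG}. The invariance principles used for multidimensional path-dependent control give the exponent $1/8$ \cite{dolinsky,tan}.

\bigskip

Our main result, Theorem~\ref{main}, produces causal couplings from consistency alone. Let $X$ be the process and $Y$ the chain, with time step $\delta$. Whatever strategy is used on one of them, the controller of the other can use the same actions and achieve, on a bounded time interval,
\[
\EE\max_k|X_k-Y_k|\le C\,\eps\,\log^8(1/\delta).
\]
The logarithm is absent when the process imitates the chain. The estimate applies to all Lipschitz path-dependent criteria at once. To our knowledge, no causal approximation of this order was available for general consistent chains.

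\bigskip

The two directions are of unequal difficulty. The process can imitate the chain by keeping a smoothly distributed offset between the two. This combines the mollification idea of \cite{krylov} with the intertwining of Rogers and Pitman \cite{RP}. The argument fails in the other direction, because an irregular chain destroys the smoothness of the offset in a single step. By duality, what is needed is a least smooth majorant of a Lipschitz function, and this does not exist in general. The new ingredient is Lemma~\ref{least}: with $m$ auxiliary variables, such a majorant exists up to an error of order $2^{-m}$.

\bigskip

Two limitations should be stated. We do not treat jumps forced by a boundary, which are allowed in \cite{dSD}. We also do not know whether a logarithm is necessary.

\bigskip

Sections~\ref{def}, \ref{chain} and \ref{impulse} describe the process, the chain and the impulse control problem. The main theorem is stated and proved in Section~\ref{traj}, and applied to impulse control in Section~\ref{value}. Section~\ref{ex} gives examples and shows that the order is optimal. The Appendix contains four technical lemmas.

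\section{Definitions and assumptions}\label{def}

An integer $n\ge2$ is fixed throughout. A \emph{test function} is a $C^n$ function $\psi$ on $\RR^d$ whose derivatives of orders $1,\dots,n$ are bounded. We write $\|D^k\psi\|$ for the supremum of the operator norm of its $k$-th derivative, and set
\[
[\psi]_\eps=\sum_{k=1}^n\eps^k\|D^k\psi\|.
\]
The Kantorovich distance is denoted by $W_1$. We fix a smooth probability density $\chi$ supported in the unit ball.

The uncontrolled PDMP is the solution of
\[
dX(t)=b(X(t))\,dt+\int j(X(t-),e)\,\mathsf N(dt,de),
\]
where $j$ is Borel and $\mathsf N$ is a Poisson measure with intensity $dt\,\Pi(de)$. The measure $\Pi$ has finite mass $\lambda$. The generator is
\[
\gA\psi(x)=b(x)\cdot D\psi(x)+\int\big(\psi(x+j(x,e))-\psi(x)\big)\Pi(de).
\]
A bounded state-dependent jump rate is obtained by letting $j(x,e)$ vanish for some marks $e$.

\begin{assumption}\label{Hp}
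There are $L>0$ and a decomposition $j=j_1+j_2$ such that $|b|+\int(|j_1|+|j_2|)d\Pi$ is bounded and, with $\bar b=b+\int j_1d\Pi$,
\begin{align*}
\int|j_1(x,\cdot)-j_1(y,\cdot)|^2d\Pi&\le L|x-y|^2,\\
|\bar b(x)-\bar b(y)|+\int|j_2(x,\cdot)-j_2(y,\cdot)|\,d\Pi&\le L|x-y|.
\end{align*}
\end{assumption}

The term $j_1$ allows frequent small jumps, and $j_2$ allows large jumps at a state-dependent rate. Adding jumps that do not depend on the state leaves $L$ unchanged, whatever their size and frequency.

\section{Approximating chains}\label{chain}

Consider a continuous-time Markov chain on a countable grid $\Gamma\subset\RR^d$, with rates $q(y,y')\ge0$ and generator
\[
\h\gA\psi(y)=\sum_{y'}q(y,y')\big(\psi(y')-\psi(y)\big).
\]

\begin{assumption}\label{Hc}
There is $\eps\in(0,1]$ such that $|\h\gA\psi-\gA\psi|\le[\psi]_\eps$ on $\Gamma$ for every test function $\psi$. Moreover, there is $\Lambda\ge2$ that bounds $\lambda$, $|b|+\int|j|d\Pi$ and $\sum_{y'}q(y,y')(1+|y'-y|)$.
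\end{assumption}

No relation is assumed between the rates at different points of the grid.

To see what $\eps$ measures, suppose that post-jump locations are quantized with mesh $h$. Closest-neighbour projection contributes a term of order $\lambda h$ to $\eps$. Unbiased random projection, known as dual quantization \cite{PW}, contributes $\lambda^{1/2}h$. Weights that reproduce, cell by cell, the moments of degree less than $n$ contribute $\lambda^{1/n}h$. All three statements follow from Taylor's formula. Section~\ref{ex} gives a chain for which $\eps$ does not depend on $\lambda$.

\section{Impulse control problem}\label{impulse}

As in \cite{dSD}, the control set $\UU$ is finite and independent of the state. We take $\UU\subset\Gamma$. A strategy $\mathcal S$ consists of stopping times $\tau_1\le\tau_2\le\cdots$ tending to infinity, and of restart points $\zeta_i\in\UU$ chosen at these times. Independent randomization is allowed. With $X(\tau_i)$ denoting the position just before the $i$-th intervention, the cost and the value function are
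\[
\mathcal J^{\mathcal S}(x)=\EE_x\Big[\int_0^\infty\e^{-\alpha t}f(X(t))dt+\sum_i\e^{-\alpha\tau_i}c(X(\tau_i),\zeta_i)\Big],
\qquad V=\inf_{\mathcal S}\mathcal J^{\mathcal S},
\]
where $\alpha>0$.

\begin{assumption}\label{Hf}
The functions $f$ and $c(\cdot,\zeta)$ are bounded and Lipschitz, $f\ge0$ and $c\ge c_0>0$.
\end{assumption}

Define the intervention and stopping operators by
\[
Mv(x)=\min_{\zeta\in\UU}\{c(x,\zeta)+v(\zeta)\},\qquad
Sg(x)=\inf_\tau\EE_x\Big[\int_0^\tau\e^{-\alpha t}f(X(t))dt+\e^{-\alpha\tau}g(X(\tau))\Big].
\]
Let $\h V$ and $\h S$ be the analogues of $V$ and $S$ for the chain. Both value functions lie between $0$ and $\|f\|_\infty/\alpha$. Conditioning at the first intervention gives the classical equations (see \cite{CD,davis})
\begin{equation}\label{dp}
V=S(MV),\qquad \h V=\h S(M\h V).
\end{equation}
For bounded $g$, the function $\h Sg$ is the unique bounded solution $v$ of
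\begin{equation}\label{dpc}
\max\{\alpha v-\h\gA v-f,\ v-g\}=0\quad\text{on }\Gamma.
\end{equation}

\section{Approximation of the trajectories}\label{traj}

We work in this section with general controlled systems in discrete time. The time step is $\delta\in(0,1/2]$ and the actions $a$ belong to a standard Borel space. The \emph{process} $X$ lives in $\RR^d$, and its increment from $x$ under action $a$ has law $\nu(x,a)$. The \emph{chain} $Y$ lives in a Borel set $\Gamma\subset\RR^d$, and its increment has law $\h\nu(y,a)$. Both kernels are Borel and have bounded first moments. A strategy draws each action from a Borel kernel of the past states and actions.

\begin{assumption}\label{A1}
For all $x,x'\in\RR^d$ and all $a$, there is a random triple $(z,z',\Delta)$, whose law is Borel in $(x,x',a)$, such that $z\sim\nu(x,a)$, $z'\sim\nu(x',a)$ and
\[
\EE\Delta=0,\qquad \EE|\Delta|^2\le L\delta\,(|x-x'|+\eps)^2,\qquad \EE|z-z'-\Delta|\le L\delta\,(|x-x'|+\eps).
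\]
\end{assumption}

\begin{assumption}\label{A2}
For all $y\in\Gamma$, all $a$ and all test functions $\psi$,
\[
\Big|\int\psi\,d\h\nu(y,a)-\int\psi\,d\nu(y,a)\Big|\le\delta\,[\psi]_\eps .
\]
\end{assumption}

Lemma~\ref{skel} shows that a sampled PDMP fits this framework.

\begin{theorem}\label{main}
Let Assumptions~\ref{A1} and \ref{A2} hold, and let both systems start from the same point of $\Gamma$. There is a constant $C=C(d,n,L)$ with the following properties.
\begin{itemize}
\item[(a)] For every strategy of the chain, there are processes $(X_k,Y_k,a_k)_{k\ge0}$ adapted to a filtration $(\cF_k)$ such that $(Y,a)$ has the law given by this strategy, $X_{k+1}-X_k$ has law $\nu(X_k,a_k)$ given $\cF_k$, and for all $t\ge0$
\[
\EE\max_{k\delta\le t}|X_k-Y_k|\le C(1+t)\,\e^{11Lt}\,\eps .
\]
\item[(b)] For every strategy of the process, there are processes $(X_k,Y_k,a_k)_{k\ge0}$ adapted to a filtration $(\cF_k)$ such that $(X,a)$ has the law given by this strategy, $Y_{k+1}-Y_k$ has law $\h\nu(Y_k,a_k)$ given $\cF_k$, and for all $t\ge0$
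\[
\EE\max_{k\delta\le t}|X_k-Y_k|\le C(1+t)\,\e^{11Lt}\,\eps\,\log^8(1/\delta).
\]
\end{itemize}
\end{theorem}

In (a) the process is real and the chain is simulated from it, step by step. In (b) the roles are exchanged.

\begin{corollary}\label{cor}
Let $N\delta\le T$. Let $F(x_0,a_0,\dots,x_N,a_N)$ be bounded, Borel, and $1$-Lipschitz in $(x_k)$ for the uniform norm. Let $v$ and $\h v$ be the infima of $\EE F$ over the strategies of the process and of the chain. Then, with $C=C(d,n,L,T)$,
\[
-C\eps\le\h v-v\le C\eps\log^8(1/\delta).
\]
\end{corollary}

\begin{proof}
In (a), the conditional laws of $a_k$ given $(X_0,a_0,\dots,X_k)$ define a strategy of the process. By the tower property, $(X,a)$ has the law given by this strategy. This proves the first inequality, and (b) gives the second in the same way.
\end{proof}

The couplings do not depend on $F$. They therefore preserve any number of Lipschitz constraints with the same accuracy.

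\begin{remark}
One cannot ask that both systems keep their transition laws in $(\cF_k)$, as they do in step-by-step couplings. Take increments $\pm\sqrt\delta$ and $\mathcal N(0,\delta)$, for which $\eps$ is of order $\delta^{1/4}$. Then $X-Y$ would be a martingale, and $\EE|X_k-Y_k|^2$ would be at least a fixed multiple of $k\delta$.
\end{remark}

The proof occupies the rest of this section. Every draw below uses fresh independent randomness. Optimal couplings are chosen measurably, see \cite[Corollary 5.22]{villani}.

\subsection{Simulation of the chain}\label{simchain}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $\chi_\eps=\eps^{-d}\chi(\cdot/\eps)$. If $G$ is $1$-Lipschitz, then $\psi=\int G(\cdot+\xi)\chi_\eps(\xi)d\xi$ satisfies $[\psi]_\eps\le C\eps$. Assumption~\ref{A2} and Kantorovich duality give
\begin{equation}\label{w1}
W_1\big(\chi_\eps*\nu(y,a),\ \chi_\eps*\h\nu(y,a)\big)\le C\delta\eps .
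\end{equation}
We maintain an offset $O_k$ that has law $\chi_\eps$ given $\cG_k=\sigma(Y_i,a_i:i\le k)$. Draw $O_0\sim\chi_\eps$, and draw $a_0$ from the strategy. Once the real increment $z=X_{k+1}-X_k$ is observed, proceed as follows.
\begin{enumerate}
\item Draw $(z',\Delta_k)$ given $z$ from the triple of Assumption~\ref{A1} at $(X_k,Y_k,a_k)$. Set $W=O_k+z'$.
\item Draw $W'$ given $W$ from an optimal coupling in \eqref{w1} at $(Y_k,a_k)$.
\item Draw $\h z$ from the law proportional to $\chi_\eps(W'-\h z)\,\h\nu(Y_k,a_k)(d\h z)$. Set $Y_{k+1}=Y_k+\h z$ and $O_{k+1}=W'-\h z$.
\item Draw $a_{k+1}$ from the strategy, applied to the history of $(Y,a)$.
\end{enumerate}
Let $\cF_k$ be generated by all variables drawn up to $a_k$. Given $\cF_k$, the law of $z'$ is $\nu(Y_k,a_k)$, which is $\cG_k$-measurable. Hence, given $\cG_k$, we have $W\sim\chi_\eps*\nu(Y_k,a_k)$ and $W'\sim\chi_\eps*\h\nu(Y_k,a_k)$. By Bayes' formula, $(\h z,O_{k+1})$ has conditional law $\h\nu(Y_k,a_k)\otimes\chi_\eps$. So the property of the offset is preserved, and $(Y,a)$ has the required law.

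The difference $e_k=X_k-Y_k-O_k$ satisfies
\[
e_{k+1}=e_k+\Delta_k+(z-z'-\Delta_k)+(W-W').
\]
Moreover $|X_k-Y_k|\le|e_k|+\eps$ and $\EE|W-W'|\le C\delta\eps$. Lemma~\ref{gron}, with $r=2\eps$, gives the bound.
\end{proof}

\subsection{An almost least smooth majorant}

In this subsection and the next, constants depend only on $d$ and $n$. Fix an integer $m\ge5$ and set
\[
\eta=2^{-m},\qquad H=C_1m,\qquad B_k=H^k/\Xi .
\]
The constant $\Xi=\Xi(n)\ge1$ is fixed in Lemma~\ref{soft}, and $C_1$ is then taken large enough.

\begin{definition}\label{class}
For $0\le i\le m$, let $\CC_i$ be the set of $C^n$ functions $\Phi(x_0,\dots,x_i)$ on $(\RR^d)^{i+1}$ such that
\begin{enumerate}
\item $\Phi$ is $2$-Lipschitz in $x_0$;
\item for fixed $x_0$, the oscillation of $\Phi$ in $(x_1,\dots,x_i)$ is at most $2m$;
\item for $1\le k\le n$, every partial derivative of order $k$ is bounded by $B_k$.
\end{enumerate}
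\end{definition}

The set $\CC_i$ is convex and is stable under translations and the addition of constants. Freezing the last variable maps $\CC_{i+1}$ into $\CC_i$.

Let $\xi_1,\xi_2,\dots$ be independent, with density $\rho$ proportional to $\e^{-|\xi|}$. Then $\EE|\xi_1|=d$ and $\EE\e^{|\xi_1|/2}=2^d$. For $\Phi\in\CC_i$, define its mean around $x$ by
\[
I_i\Phi(x)=\EE\,\Phi(x+\xi_1+\dots+\xi_i,\ x+\xi_2+\dots+\xi_i,\ \dots,\ x+\xi_i,\ x),
\]
with $I_0\Phi=\Phi$. Note that
\begin{equation}\label{rec}
I_{i+1}\Phi(x)=\big(\rho*I_i[\Phi(\cdot,x)]\big)(x).
\end{equation}
For a function $u$ on $\RR^d$, the notation $\Phi\ge u$ means that $\Phi(x_0,\dots,x_i)\ge u(x_0)$ everywhere.

\begin{lemma}\label{least}
For every $2$-Lipschitz function $u$, there is $\Phi^*\in\CC_m$ with $\Phi^*\ge u$ such that
\[
I_m\Phi^*(x)\le I_m\Phi(x)+10\eta
\]
for all $x\in\RR^d$ and all $\Phi\in\CC_m$ with $\Phi\ge u$.
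\end{lemma}

The point of the lemma is that $\Phi^*$ does not depend on $x$.

\begin{proof}
Set $\mathbf U_i=\{\Phi\in\CC_i:\Phi\ge u\}$ and $g_i=\inf_{\Phi\in\mathbf U_i}I_i\Phi$. The function $\Phi_0=\chi*u+2$ lies between $u$ and $u+4$. It is $2$-Lipschitz, and its partial derivatives of order $k$ are bounded by $B_k/2$ if $C_1$ is large. So each $\mathbf U_i$ is nonempty, and $g_i$ is upper semicontinuous with at most linear growth. We construct by induction $\Phi_i\in\mathbf U_i$ such that
\begin{equation}\label{gap}
I_i\Phi_i\le g_i+\epsilon_i,\qquad\text{where }\epsilon_0=4,\quad \epsilon_{i+1}=\tfrac12\epsilon_i+3\eta .
\end{equation}
This suffices, because $\epsilon_m\le10\eta$. The case $i=0$ is clear. Suppose that $\Phi_i$ is constructed.

\emph{Local choices.} For $\Phi\in\mathbf U_i$, put $D_\Phi=\rho*(I_i\Phi-g_i)$, and let $D=\inf_{\mathbf U_i}D_\Phi$. By \eqref{gap} and \eqref{rec},
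\[
0\le D\le\epsilon_i,\qquad g_{i+1}\ge\rho*g_i+D .
\]
Since $I_i\Phi-g_i\ge0$, the form of $\rho$ gives the Harnack inequality $D_\Phi(x)\le\e^{|x-x'|}D_\Phi(x')$. The infimum $D$ satisfies it too.

Let $(\omega_p)$ be a smooth partition of unity, formed by the lattice translates of one nonnegative function, with $\omega_p$ supported in the ball of centre $p$ and radius $1/5$. Choose $\Psi_p\in\mathbf U_i$ with $D_{\Psi_p}(p)\le D(p)+\eta$. As $\e^{2/5}<3/2$, on the support of $\omega_p$ we have
\[
D_{\Psi_p}\le\e^{2/5}D+\e^{1/5}\eta\le D+\tfrac12\epsilon_i+2\eta,
\]
and therefore
\begin{equation}\label{loc}
\rho*I_i\Psi_p\le g_{i+1}+\tfrac12\epsilon_i+2\eta .
\end{equation}

\emph{Truncation.} Define
\[
\Psi_p'=\eta-\log\big(\e^{-\Psi_p}+\e^{-\Phi_0(x_0)-m}\big).
\]
By Lemma~\ref{soft}, $\Psi'_p\in\CC_i$. Since $\log(1+\e^{-m})\le\eta$,
\begin{equation}\label{sand}
u\le\Psi_p'\le u+m+5,\qquad \Psi'_p\le\Psi_p+\eta .
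\end{equation}

\emph{Gluing in a new variable.} Set
\[
\Phi_{i+1}(x_0,\dots,x_{i+1})=\sum_p\omega_p(x_{i+1})\Psi'_p(x_0,\dots,x_i).
\]
This function is $2$-Lipschitz in $x_0$. By \eqref{sand}, it lies between $u$ and $u+2m$, which gives the second condition of Definition~\ref{class}. For the third condition, consider a partial derivative of order $k$.
\begin{itemize}
\item If it does not involve $x_{i+1}$, it is bounded by $B_k$ by convexity.
\item If it involves $x_{i+1}$ exactly $l$ times, with $0<l<k$, it is bounded by $CB_{k-l}\le CB_k/H$.
\item If it involves only $x_{i+1}$, we may subtract $u(x_0)$ from each $\Psi'_p$, because $\sum_p\omega_p=1$. It is then bounded by $Cm$.
\end{itemize}
All these bounds are at most $B_k$ if $C_1$ is large, independently of $i$ and $m$. Thus $\Phi_{i+1}\in\mathbf U_{i+1}$. Finally, \eqref{rec} gives $I_{i+1}\Phi_{i+1}=\sum_p\omega_p\,(\rho*I_i\Psi'_p)$. Together with \eqref{loc} and \eqref{sand}, this proves \eqref{gap} at rank $i+1$.
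\end{proof}

\subsection{One step of the reverse simulation}

Set $K=\sqrt d\,(m+1)H$. For every $\Phi\in\CC_m$ and every $(x_0,\dots,x_m)$, the function $\varphi(z)=\Phi(x_0+z,\dots,x_m+z)$ satisfies
\begin{equation}\label{K}
\|D^k\varphi\|\le K^k,\qquad 1\le k\le n .
\end{equation}
We use the inf-convolutions (see \cite{LL})
\[
\varphi^\flat(y)=\inf_z\{\varphi(z)+K^2|y-z|^2\},\qquad
\Phi^\flat(y)=\inf_{x_0,\dots,x_m}\{\Phi(x_0,\dots,x_m)+K^2|y-x_0|^2\}.
\]
Let $\CC^0=\{\Phi\in\CC_m:I_m\Phi(0)=0\}$ and $m_1=2(d+1)m$. The first two conditions of Definition~\ref{class} show that, for $\Phi\in\CC^0$,
\begin{equation}\label{size}
|\Phi|\le2|x_0|+m_1,\qquad -2|y|-m_1-1\le\Phi^\flat(y)\le2|y|+m_1 .
\end{equation}

We next raise $\Phi\in\CC^0$ far from the origin, at a negligible cost. Put
\[
\widetilde\Phi=\log\big(\e^{\Phi}+\e^{w(x_0)}\big),\qquad w(x_0)=2\sqrt{1+|x_0|^2}-C_2m .
\]
By Lemma~\ref{soft}, $\widetilde\Phi\in\CC_m$ if $C_1$ is large. The inequality $\log(1+\e^t)\le8\e^{t/8}$ and \eqref{size} give
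\[
I_m\widetilde\Phi(0)\le8\cdot2^{dm}\,\e^{(2+m_1-C_2m)/8}.
\]
We fix $C_2=C_2(d)$ so that the right-hand side is at most $\eta$. Then
\begin{equation}\label{tilde}
\widetilde\Phi\ge\Phi,\qquad \widetilde\Phi\ge2|x_0|-C_2m,\qquad I_m\widetilde\Phi(0)\le\eta .
\end{equation}
Set $R=C_2m+m_1+4$.

\begin{definition}
The \emph{discrepancy} of a probability $\mu$ on $\{|y|\le R\}$ is
\[
\cD(\mu)=\sup_{\Phi\in\CC^0}\int\Phi^\flat d\mu .
\]
\end{definition}

Taking $\Phi=0$ and using \eqref{size}, we get $0\le\cD\le Cm$. The discrepancy replaces the requirement, made in Section~\ref{simchain}, that the offset have a prescribed smooth law.

Let $\LL=(\eta/\sqrt d)\mathbb Z^d$, so that every point is within $\eta$ of $\LL$. A \emph{rounding rule} is a family $Q=(Q_p)_{p\in\LL}$ of nonnegative Borel functions with $\sum_pQ_p=1$ and $Q_p(y)=0$ for $|y-p|>R$. Let $\pi$ and $\nu$ be probabilities with finite first moments. Draw $y\sim\pi$, and then $p$ with probability $Q_p(y)$. Denote by $\pi^Q$ the law of $p$, and by $\mu_p$ the law of $y-p$ given $p$. The cost of the rule is
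\[
\mathrm{cost}(Q)=\sum_p\pi^Q(p)\,\cD(\mu_p)+W_1(\pi^Q,\nu).
\]

\begin{proposition}\label{step}
Let $\mu$ be a probability on $\{|y|\le R\}$. Let $\pi$ be the law of $y+\h z$, where $y\sim\mu$ and $\h z\sim\h\nu_y$ given $y$. Assume that $\pi$ and $\nu$ have finite first moments. Assume also that, for $\mu$-almost every $y$, all $\varphi$ satisfying \eqref{K} and all $e\in\RR^d$,
\begin{equation}\label{hyp}
\int\varphi^\flat(e+\h z)\,\h\nu_y(d\h z)\le\int\varphi\,d\nu+K^2|e|^2+\gamma .
\end{equation}
Then there is a rounding rule, chosen as a Borel function of $(\pi,\nu)$, such that
\[
\mathrm{cost}(Q)\le\cD(\mu)+\gamma+15\eta .
\]
\end{proposition}

It is essential that the coefficient of $\cD(\mu)$ is exactly one, since the proposition will be applied $1/\delta$ times per unit of time.

\begin{proof}
\emph{Step 1: duality.} By Kantorovich duality, $\mathrm{cost}(Q)$ is the supremum of
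\begin{equation}\label{lag}
\int\sum_pQ_p(y)\big[\Phi_p^\flat(y-p)+G(p)\big]\pi(dy)-\int G\,d\nu
\end{equation}
over families $(\Phi_p)$ in $\CC^0$ and $1$-Lipschitz functions $G$ with $G(0)=0$. Where $Q_p(y)\ne0$, the bracket is bounded by $Cm+|y|$.

The rules form a convex set. It is compact for the product of the weak-$*$ topologies of $L^\infty(\pi)$, because the sum $\sum_pQ_p$ is locally finite. Expression \eqref{lag} is affine and continuous in $Q$. It is concave in $((\Phi_p),G)$, since $\Phi^\flat$ is an infimum of affine functions of $\Phi$. Under these conditions, Fan's minimax theorem \cite{fan} allows us to exchange the minimum and the supremum. Hence
\[
\min_Q\mathrm{cost}(Q)=\sup_{(\Phi_p),G}\Big\{\int v\,d\pi-\int G\,d\nu\Big\},\qquad
v(y)=\min_{p\in\LL,\ |y-p|\le R}\big\{\Phi^\flat_p(y-p)+G(p)\big\}.
\]
We fix $(\Phi_p)$ and $G$, and bound the expression in braces.

\emph{Step 2: a common majorant.} Define
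\[
\Psi_p(x_0,\dots,x_m)=G(p)+\widetilde\Phi_p(x_0-p,\dots,x_m-p),\qquad u(x_0)=\inf_{p,\,x_1,\dots,x_m}\Psi_p(x_0,\dots,x_m).
\]
By \eqref{tilde}, $u\ge G-C_2m$. So $u$ is finite and $2$-Lipschitz.

We claim that $v\le u^\flat$, that is, $v(y)\le G(p)+\widetilde\Phi_p^\flat(y-p)$ for all $p\in\LL$. If $|y-p|\le R$, this follows from $\widetilde\Phi_p\ge\Phi_p$. If $|y-p|>R$, then \eqref{tilde} gives
\[
G(p)+\widetilde\Phi_p^\flat(y-p)\ge G(y)+|y-p|-C_2m-1\ge G(y)+m_1+3 .
\]
The last quantity is at least $v(y)$, by \eqref{size} applied at the lattice point closest to $y$. The claim is proved.

Let $\Phi^*$ be given by Lemma~\ref{least} for this $u$. For $x\in\RR^d$, take $p\in\LL$ with $|x-p|\le\eta$. Translate $\Psi_p$ by $x-p$ in all variables and add $2\eta$. The result is a majorant of $u$ in $\CC_m$, whose mean around $x$ is at most $G(p)+3\eta\le G(x)+4\eta$. Therefore
\begin{equation}\label{star}
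I_m\Phi^*\le G+14\eta\quad\text{on }\RR^d .
\end{equation}

\emph{Step 3: averaging.} The function
\[
\Phi(x_0,\dots,x_m)=\int\Phi^*(x_0+z,\dots,x_m+z)\,\nu(dz)
\]
belongs to $\CC_m$. By \eqref{star}, $I_m\Phi(0)\le\int G\,d\nu+14\eta$.

Fix $(x_0,\dots,x_m)$ and put $\varphi(z)=\Phi^*(x_0+z,\dots,x_m+z)$. Then $\varphi\ge u(x_0+\cdot)$, so that
\[
v(y+\h z)\le u^\flat(y+\h z)\le\varphi^\flat(y-x_0+\h z).
\]
Applying \eqref{hyp} with $e=y-x_0$, we obtain
\[
\int v(y+\h z)\,\h\nu_y(d\h z)\le\Phi(x_0,\dots,x_m)+K^2|y-x_0|^2+\gamma .
\]
Take the infimum over $(x_0,\dots,x_m)$ and integrate with respect to $\mu$. This yields
\[
\int v\,d\pi\le\int\Phi^\flat d\mu+\gamma\le\cD(\mu)+I_m\Phi(0)+\gamma\le\cD(\mu)+\int G\,d\nu+\gamma+14\eta .
\]
Thus $\min_Q\mathrm{cost}(Q)\le\cD(\mu)+\gamma+14\eta$.

\emph{Step 4: measurability.} Consider the countable algebra generated by the dyadic cubes and the balls $\{|y-p|\le R\}$, $p\in\LL$. Call a rule elementary if, on some cube $[-l,l)^d$ with $l\in\mathbb N$, it is a simple function for this algebra with rational values, and if elsewhere it is closest-neighbour rounding. There are countably many elementary rules.

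By martingale convergence, every rule is a limit in $\pi$-measure of elementary ones. The cost is continuous for this convergence, by the bound on the bracket in \eqref{lag}. For a fixed rule the cost is Borel in $(\pi,\nu)$, because the functions $\Phi^\flat$ form a separable set of continuous functions on $\{|y|\le R\}$. We select the first elementary rule whose cost is within $\eta$ of the minimum.
\end{proof}

\subsection{Simulation of the process}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Take $m=\max(5,\lceil\log_2(1/\delta)\rceil)$, so that $\eta\le\delta$. We measure lengths in the unit $s=K\eps$. Recall that $K\le Cm^2$ and $R\le Cm$.

Besides $(X,Y,a)$, we construct a centre $X'_k$ with $X'_0=X_0$ and
\begin{equation}\label{ball}
|Y_k-X_k'|\le sR .
\end{equation}
Let $\cF_k$ be generated by all variables drawn up to $a_k$. Let $\cG_k$ be generated by the same variables, except $Y_0,\dots,Y_k$. Denote by $\mu_k$ the law of $(Y_k-X_k')/s$ given $\cG_k$. The action $a_0$ is drawn from the strategy.

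\emph{Verification of \eqref{hyp}.} Work conditionally on $\cG_k$. Let $\nu$ and $\h\nu_y$ be the images of $\nu(X'_k,a_k)$ and $\h\nu(X'_k+sy,a_k)$ under division by $s$. Let $(z,z',\Delta)$ be the triple of Assumption~\ref{A1} at $(X'_k+sy,X'_k,a_k)$, divided by $s$. Then $z'\sim\nu$ and
\[
\EE\Delta=0,\qquad\EE|\Delta|^2\le L\delta(R+1)^2,\qquad \EE|z-z'-\Delta|\le L\delta(R+1).
\]
If $\varphi$ satisfies \eqref{K}, Lemma~\ref{infc} shows that $\varphi^\flat$ is a $K$-Lipschitz test function with $[\varphi^\flat]_{1/K}\le C$. Since $\eps/s=1/K$, Assumption~\ref{A2} gives
\begin{align*}
\int\varphi^\flat(e+\h z)\,\h\nu_y(d\h z)&\le\EE\varphi^\flat(e+z)+C\delta\\
&\le\EE\varphi^\flat(e+z'+\Delta)+KL\delta(R+1)+C\delta\\
&\le\EE\varphi(z')+K^2\,\EE|e+\Delta|^2+KL\delta(R+1)+C\delta .
\end{align*}
As $\EE|e+\Delta|^2=|e|^2+\EE|\Delta|^2$, condition \eqref{hyp} holds with $\gamma=C\delta m^6$, where $C$ now depends also on $L$.

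\emph{Construction.} Let $\pi$ be the law of $(Y_{k+1}-X'_k)/s$ given $\cG_k$, and let $Q$ be the $\cG_k$-measurable rule of Proposition~\ref{step}. Once the real chain has moved to $Y_{k+1}$, proceed as follows.
\begin{enumerate}
\item Draw $p$ with probability $Q_p\big((Y_{k+1}-X_k')/s\big)$, and set $X'_{k+1}=X'_k+sp$.
\item Draw $z'/s$ given $p$ from an optimal coupling of $\pi^Q$ and $\nu$.
\item Draw $(z,\Delta_k)$ given $z'$ from the triple of Assumption~\ref{A1} at $(X_k,X'_k,a_k)$. Set $X_{k+1}=X_k+z$.
\item Draw $a_{k+1}$ from the strategy, applied to the history of $(X,a)$.
\end{enumerate}
Step 1 preserves \eqref{ball}. Given $\cG_k$, we have $z'\sim\nu(X'_k,a_k)$, and hence $z\sim\nu(X_k,a_k)$. So $(X,a)$ has the law given by the strategy.

\emph{Error estimate.} Steps 2 to 4 use only $\cG_k$, $p$ and fresh randomness. Therefore $\mu_{k+1}=\mu_p$. With $c_k=z'-sp$, Proposition~\ref{step} reads
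\[
\EE\big[\cD(\mu_{k+1})+|c_k|/s\ \big|\ \cG_k\big]\le\cD(\mu_k)+C\delta m^6 .
\]
Summing over the steps and using $0\le\cD\le Cm$, we get
\[
\sum_{i<k}\EE|c_i|\le Cs\,m^6(1+k\delta)\le C\eps\,m^8(1+k\delta).
\]
The difference $e_k=X_k-X'_k$ satisfies $e_{k+1}=e_k+\Delta_k+(z-z'-\Delta_k)+c_k$. Apply Lemma~\ref{gron} in the filtration $(\cG_k)$, with $r=\eps$. Since $|X_k-Y_k|\le|e_k|+sR$ and $m\le C\log(1/\delta)$, the theorem follows.
\end{proof}

\section{Approximation of the value function}\label{value}

We return to the PDMP and set $\delta=c_1\eps^2/\Lambda^2$, where $c_1$ is a small constant. By Lemma~\ref{skel}, Theorem~\ref{main} applies to the sampled process $X_k=X(k\delta)$ and to the chain with transition matrix $\mathrm{Id}+\delta\h\gA$, with $2\eps$ in place of $\eps$.

\subsection{Description of the strategy}

First compute $\h V$ from \eqref{dp} and \eqref{dpc}, which do not involve $\delta$. The strategy $\h{\mathcal S}$ for the PDMP then repeats the following cycle.
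\begin{enumerate}
\item Start a virtual chain $Y$ at the current position of the process.
\item Every $\delta$ units of time, update $Y$ from the observed increment, as in Section~\ref{simchain}.
\item When $Y$ enters $\{\h V=M\h V\}$, intervene. If the process is at $x$, send it to a point of $\UU$ that attains the minimum in $M\h V(x)$.
\end{enumerate}

\subsection{Error bounds}

\begin{theorem}\label{thv}
Let Assumptions~\ref{Hp}, \ref{Hc} and \ref{Hf} hold, and let $\theta\in(0,1]$ satisfy $11L\theta<\alpha$. There are constants $C,c_1,\eps_0>0$ such that, for $\eps\le\eps_0$, the strategy $\h{\mathcal S}$ is admissible and, on $\Gamma$,
\[
V\le\mathcal J^{\h{\mathcal S}}\le\h V+C\eps^\theta,\qquad
\h V\le V+C\big(\eps\log^8(\Lambda/\eps)\big)^\theta .
\]
The constants depend only on $d,n,L,\alpha,\theta,c_0$ and on the bounds and Lipschitz constants of $f$ and $c$.
\end{theorem}

In particular one may take $\theta=1$ when $\alpha>11L$. The number of jumps and interventions is not truncated.

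\begin{proof}
\emph{Optimal stopping.} Let $g$ be $MV$ or $M\h V$. Both are bounded and Lipschitz on $\RR^d$, with constants controlled by the data. Put $\beta=1/(1+\alpha\delta)$. For a sequence $x=(x_k)$ and $\kappa\in\mathbb N\cup\{\infty\}$, set
\[
J(x,\kappa)=\sum_{k<\kappa}\beta^{k+1}\delta f(x_k)+\beta^\kappa g(x_\kappa).
\]
Equation \eqref{dpc} is equivalent to $v=\min\{\beta(\delta f+v+\delta\h\gA v),\,g\}$. Thus $\h Sg=\inf_\kappa\EE J(Y,\kappa)$, in any filtration for which $Y$ is Markov, and the entrance time in $\{\h Sg=g\}$ is optimal.

After any stopping time, the PDMP travels an expected distance of at most $\Lambda\delta$ in time $\delta$. Moreover $\sup_k|\beta^k-\e^{-\alpha k\delta}|$ and $\delta\sum_k|\beta^k-\e^{-\alpha k\delta}|$ are at most $C\delta$. Hence, for every stopping time $\tau$,
\begin{equation}\label{round}
\Big|\EE\Big[\int_0^\tau\e^{-\alpha t}f(X(t))dt+\e^{-\alpha\tau}g(X(\tau))\Big]-\EE J\big(X,\lceil\tau/\delta\rceil\big)\Big|\le C\Lambda\delta\le C\eps .
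\end{equation}
Since $f$ and $g$ are bounded and Lipschitz, we also have
\begin{equation}\label{path}
\sup_\kappa|J(x,\kappa)-J(y,\kappa)|\le C\sum_{l\ge0}\beta^{l/\delta}\max_{k\delta\le l+1}|x_k-y_k|^\theta .
\end{equation}
Take $c_1$ so small that $\beta^{1/\delta}\le\e^{-(\alpha+11L\theta)/2}$. By Jensen's inequality, the right-hand side of \eqref{path} then has expectation at most $C\eps^\theta$ under coupling (a) of Theorem~\ref{main}. Under coupling (b), its expectation is at most $C(\eps\log^8(\Lambda/\eps))^\theta$.

\emph{Cost of $\h{\mathcal S}$.} Take $g=M\h V$. By \eqref{dp}, \eqref{round} and \eqref{path}, a cycle that starts at $x\in\Gamma$ and ends at time $\tau$ with target $\zeta$ satisfies
\[
\EE_x\Big[\int_0^\tau\e^{-\alpha t}f(X(t))dt+\e^{-\alpha\tau}\big(c(X(\tau),\zeta)+\h V(\zeta)\big)\Big]\le\h V(x)+E_1,\qquad E_1=C\eps^\theta .
\]
Let $\mathcal J_l<\infty$ be the expected cost of the first $l$ cycles. Iterating the last inequality and using $c\ge c_0$, we get
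\[
\mathcal J_l\le\h V(x)+E_1\Big(1+\EE\sum_{1\le i<l}\e^{-\alpha\tau_i}\Big)\le\h V(x)+E_1+E_1\mathcal J_l/c_0 .
\]
Choose $\eps_0$ so that $E_1\le c_0/2$. Then $\mathcal J_l\le\h V(x)+CE_1$ for all $l$. It follows that $\sum_i\e^{-\alpha\tau_i}$ is finite almost surely, so that $\tau_i\to\infty$. Letting $l\to\infty$ proves the first assertion.

\emph{Upper bound on $\h V$.} Take $g=MV$. Let $\kappa$ be an optimal entrance time for the sampled process and the criterion $J$. By \eqref{dp} and \eqref{round}, $\EE J(X,\kappa)\le V+C\eps$. Under coupling (b), $\kappa$ is a stopping time of a filtration for which $Y$ is Markov. Hence \eqref{path} gives
\[
\h S(MV)\le V+E_2,\qquad E_2=C\big(\eps\log^8(\Lambda/\eps)\big)^\theta .
\]
If $2E_2\ge c_0$, the assertion follows from $\h V\le\|f\|_\infty/\alpha$. Otherwise we use a scaling argument that is standard for quasi-variational inequalities. Put $r=1-2E_2/c_0$ and $D=\max_\UU(r\h V-V)$. Then $rM\h V\le MV+D-2E_2$. As $f\ge0$,
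\[
r\h V\le\h S(rM\h V)\le\h S(MV)+(D-2E_2)^+\le V+E_2+(D-2E_2)^+ .
\]
Evaluating this on $\UU$ rules out $D>2E_2$. So $r\h V\le V+E_2$ on $\Gamma$, and
\[
\h V-V\le E_2\Big(1+\frac{2\|f\|_\infty}{\alpha c_0}\Big).\qedhere
\]
\end{proof}

\section{Examples}\label{ex}

\subsection{A chain whose accuracy does not depend on the jump rate}

Suppose that $|b+\int jd\Pi|\le B$ and $\int|j|^2d\Pi\le B$. Let $h\le1$, and suppose that every point of $\RR^d$ is in the convex hull of the grid points within distance $h$ of it. Put $r=h^{3/5}$, and define the transitions from $y\in\Gamma$ as follows.
\begin{enumerate}
\item Keep the jumps with $|j|>r$.
\item Replace each jump with $0<|j|\le r$ by the two jumps $\pm rj/|j|$, each with its intensity multiplied by $|j|^2/(2r^2)$.
\item Replace the drift $v=b+\int_{|j|\le r}jd\Pi$ by a jump $hv/|v|$ at rate $|v|/h$. Here $|v|\le2B/r$.
\item Round each arrival point, at random and without bias, to the grid points within distance $h$.
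\end{enumerate}
The total rate is at most $C/(rh)$. Taylor's formula gives
\[
|\h\gA\psi-\gA\psi|\le C\big((h/r)\|D^2\psi\|+r\|D^3\psi\|\big),\qquad C=C(B).
\]
So Theorem~\ref{thv} applies for small $h$, with $n=3$ and $\eps=Ch^{1/5}$, whatever $\lambda$ is. The cut-off and the rounding weights may vary irregularly from one grid point to the next.

\subsection{Path-dependent control on lattices}

Let $\nu(x,a)$ be the Gaussian law with mean $\delta b(x,a)$ and covariance $\delta\sigma\sigma^{T}(x,a)$. Suppose that $b$ and $\sigma$ are bounded, and Lipschitz in $x$ uniformly in $a$. The matrix $\sigma$ may be degenerate. Using the same Gaussian vector at $x$ and $x'$ gives Assumption~\ref{A1}.

Take any chain whose increments have fourth moments $O(\delta^2)$ and match the moments of $\nu$ of degree at most three up to $O(\delta^2)$. Assumption~\ref{A2} then holds with $n=4$ and $\eps=C\delta^{1/4}$. For $\delta=1/N$, Corollary~\ref{cor} shows that the chain and the Euler scheme have the same value up to $O(N^{-1/4}\log^8N)$, for every bounded Lipschitz path-dependent criterion. The exponent of Skorokhod embedding is thus obtained in every dimension, with controlled volatility.

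\subsection{Optimality of the order}

Take $d=1$, $b=0$, $\lambda=1$ and $\Gamma=\eps\mathbb Z$. Consider the two probabilities
\[
\nu_{\rm even}=2^{1-n}\sum_{k\text{ even}}\binom nk\delta_{k\eps},\qquad
\nu_{\rm odd}=2^{1-n}\sum_{k\text{ odd}}\binom nk\delta_{k\eps}.
\]
Let the jumps of the process have the first law, and those of the chain the second. Up to sign, the difference of the generators is $2^{1-n}$ times an $n$-th finite difference. It is therefore at most $\eps^n\|D^n\psi\|$. Assumption~\ref{Hp} holds for every $L>0$.

Started at $0$, the process stays in $2\eps\mathbb Z$. At time $t$, the chain is at distance $\eps$ from this set with probability $(1-\e^{-2t})/2$. So no coupling, causal or not, achieves a distance $o(\eps)$. The same holds in discrete time, with a jump probability $\delta$ per step.

Now take $f(x)=\mathrm{dist}(x,2\eps\mathbb Z)$ and $c=1/\alpha$, so that interventions are useless. Then
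\[
V(0)=0,\qquad \h V(0)=\frac{\eps}{\alpha(\alpha+2)} .
\]
Exchanging the two laws changes the sign of the error. For every $n$, the order $\eps$ is thus optimal in both parts of Theorem~\ref{main}, and on both sides of Theorem~\ref{thv} when $\theta=1$.

\appendix
\section{Technical results}

\subsection{Regularity properties}

\begin{lemma}\label{soft}
There is $\Xi=\Xi(n)$ with the following property. Let $\Phi\in\CC_i$. Let $w=w(x_0)$ be $C^n$ and $2$-Lipschitz, with partial derivatives of order $k$ bounded by $B_k/2$ for $1\le k\le n$. Then $\log(\e^\Phi+\e^w)$ and $-\log(\e^{-\Phi}+\e^{-w})$ belong to $\CC_i$.
\end{lemma}

\begin{proof}
Since $\CC_i=-\CC_i$, it suffices to treat $\Psi=w+\ell(\Phi-w)$, where $\ell(t)=\log(1+\e^t)$. The first two conditions of Definition~\ref{class} follow from $0<\ell'<1$.

From $\ell''=\ell'(1-\ell')$ we get $|\ell^{(l)}|\le C_n(1-\ell')$ for $2\le l\le n$. For a partial derivative $\partial$ of order $k$, the chain rule gives
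\[
\partial\Psi=\ell'\,\partial\Phi+(1-\ell')\,\partial w+\mathcal R .
\]
Here $\mathcal R$ is a sum of at most $C_n$ terms. Each is the product of $\ell^{(l)}$, for some $l\ge2$, with $l$ derivatives of $\Phi-w$ of total order $k$. The product of these derivatives is at most $2^lH^k\Xi^{-l}\le2^nB_k/\Xi$. For large $\Xi$ we therefore have $|\mathcal R|\le(1-\ell')B_k/2$, and so $|\partial\Psi|\le B_k$.
\end{proof}

\begin{lemma}\label{infc}
If $\varphi$ is $C^n$ and satisfies \eqref{K}, then $\varphi^\flat$ is $C^n$ and $K$-Lipschitz, and $\|D^k\varphi^\flat\|\le C(d,n)K^k$ for $1\le k\le n$.
\end{lemma}

\begin{proof}
By scaling we may take $K=1$. The function $z\mapsto\varphi(z)+|y-z|^2$ is strongly convex. Its minimizer $z(y)$ is the inverse of the map $z\mapsto z+D\varphi(z)/2$. This map is $C^{n-1}$ with bounded derivatives, and its Jacobian matrix is at least $\mathrm{Id}/2$. By the inverse function theorem, the derivatives of $z(\cdot)$ of orders $1,\dots,n-1$ are bounded by $C(d,n)$. The result follows from $D\varphi^\flat(y)=D\varphi(z(y))$.
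\end{proof}

\subsection{Stability properties}

\begin{lemma}\label{gron}
Let $(\mathcal H_k)$ be a filtration and let $(e_k)$ be adapted, with $|e_0|\le r$ and $e_{k+1}=e_k+\Delta_k+\Delta'_k+c_k$. Suppose that $\Delta_k$ is $\mathcal H_{k+1}$-measurable, that $c_k$ is integrable, and that
\[
\EE[\Delta_k|\mathcal H_k]=0,\qquad \EE\big[|\Delta_k|^2\big|\mathcal H_k\big]\le L\delta(|e_k|+r)^2,\qquad \EE\big[|\Delta'_k|\,\big|\mathcal H_k\big]\le L\delta(|e_k|+r).
\]
Then $\EE\max_{i\le k}|e_i|\le\big(4r+2\sum_{i<k}\EE|c_i|\big)\e^{11Lk\delta}$.
\end{lemma}

\begin{proof}
Put $e^*_k=r+\max_{i\le k}|e_i|$, which is integrable by induction. Let $Z_k=\sum_{i<k}\Delta_i$. Lenglart's inequality \cite{lenglart} states that $\EE\max_{i\le k}|Z_i|\le3\,\EE\langle Z\rangle_k^{1/2}$, where $\langle Z\rangle$ is the predictable quadratic variation. Hence
\[
\EE\max_{i\le k}|Z_i|\le3\,\EE\Big(e^*_k\,L\delta\sum_{i<k}e^*_i\Big)^{1/2}\le\frac12\EE e^*_k+\frac92L\delta\sum_{i<k}\EE e^*_i .
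\]
Adding the other terms gives
\[
\EE e^*_k\le4r+2\sum_{i<k}\EE|c_i|+11L\delta\sum_{i<k}\EE e^*_i ,
\]
and Gronwall's lemma concludes the proof.
\end{proof}

\begin{lemma}\label{skel}
Let Assumptions~\ref{Hp} and \ref{Hc} hold, and let $\delta=c_1\eps^2/\Lambda^2$ with $c_1$ small enough in terms of $L$. Then the sampled process $X(k\delta)$ and the chain with transition matrix $\mathrm{Id}+\delta\h\gA$ satisfy Assumptions~\ref{A1} and \ref{A2}, with $2\eps$ in place of $\eps$.
\end{lemma}

\begin{proof}
The matrix is stochastic because $\delta\Lambda\le1$. Drive the processes started from all points $x$ by the same measure $\mathsf N$. Let $z_x=X(\delta)-x$, and let
\[
\bar z_x=\delta b(x)+\int_0^\delta\!\!\int j(x,e)\,\mathsf N(dt,de)
\]
be the increment with frozen coefficients. By Assumption~\ref{Hp} and the Cauchy--Schwarz inequality,
\[
|b(x)-b(y)|+\int|j(x,\cdot)-j(y,\cdot)|\,d\Pi\le\big(L+2\sqrt{L\Lambda}\big)|x-y| .
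\]
Since $\EE|X(t)-x|\le\Lambda t$, we get $\EE|z_x-\bar z_x|\le C\Lambda^2\delta^2=Cc_1\eps^2\delta$, with $C=C(L)$.

Let $\Delta$ be the compensated Poisson integral of $j_1(x,\cdot)-j_1(x',\cdot)$ over $[0,\delta]$. It is centred, and
\[
\EE|\Delta|^2\le L\delta|x-x'|^2,\qquad \EE|\bar z_x-\bar z_{x'}-\Delta|\le L\delta|x-x'| .
\]
For small $c_1$, the triple $(z_x,z_{x'},\Delta)$ therefore satisfies Assumption~\ref{A1}.

The generator $\gA_x$ with coefficients frozen at $x$ commutes with differentiation, and $\|\gA_x\psi\|_\infty\le\Lambda\|D\psi\|$. Two applications of Dynkin's formula give
\[
\big|\EE\psi(x+\bar z_x)-\psi(x)-\delta\gA\psi(x)\big|\le\delta^2\Lambda^2\|D^2\psi\| .
\]
For small $c_1$, it follows that $|\EE\psi(x+z_x)-\psi(x)-\delta\gA\psi(x)|\le\delta[\psi]_\eps$. Assumption~\ref{Hc} and the inequality $2[\psi]_\eps\le[\psi]_{2\eps}$ now give Assumption~\ref{A2}.
\end{proof}

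\end{document}
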